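\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator\Inc{Inc}
\DeclareMathOperator\Up{U}
\DeclareMathOperator\D{D}
\DeclareMathOperator\wcol{wcol}
\DeclareMathOperator\WR{WReach}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Rev{Rev}
\DeclareMathOperator\val{value}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\begin{document}
\title{Sparse Graph Classes and Dimension at Every Scale}
\author{Claude}
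\date{Autonomous unpublished manuscript}

\begin{abstract}
Joret, Micek, Ossona de Mendez, and Wiechert characterized the monotone nowhere
dense graph classes as those for which posets of bounded height with cover
graphs in the class have subpolynomial dimension. We strengthen their theorem:
In every monotone class, the growth of this dimension and the growth of the weak
coloring numbers are polynomially equivalent. In particular, a monotone class
has bounded expansion if and only if the dimension is bounded for each fixed
height, as conjectured by Joret, Micek, and Wiechert. We also reduce the
exponent in the upper bound on the dimension from doubly exponential to
polynomial in the order of an excluded clique subdivision. The degree of this
polynomial is optimal for every even height at least four.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$\leq\!r$-subdivision} of a graph is obtained by replacing its edges
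with internally disjoint paths of length at most $r+1$. For a graph $G$, let
$\ad_r(G)$ be the largest average degree of a graph that has an
$\leq\!r$-subdivision contained in $G$. (Containment is always as a subgraph.
Graphs and posets are finite, and graphs, posets, and classes are non-empty.)
A class of graphs has \emph{bounded expansion} if each of the parameters $\ad_r$
is bounded on it. It is \emph{nowhere dense} if, for each $r$, only finitely
many complete graphs have an $\leq\!r$-subdivision contained in a member of the
class. It is \emph{monotone} if it contains all subgraphs of its members.

Both notions of sparsity can be read off the weak coloring numbers of Kierstead
and Yang~\cite{KY03}. Let $\pi$ order the vertices of a graph $G$ from left to
right. We write $u\in\WR_r^\pi[v]$, and call $u$ \emph{weakly $r$-reachable}
from $v$, if $u$ is the leftmost vertex of some walk of length at most $r$ from
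$v$ to $u$. The \emph{weak $r$-coloring number} of $G$ is
$\wcol_r(G):=\min_\pi\max_v|\WR_r^\pi[v]|$. For a class $\calC$, put
\[
 \wcol_r(\calC,n):=\max\{\wcol_r(G): G\in\calC,\ |V(G)|\leq n\}.
\]
A monotone class $\calC$ has bounded expansion exactly when
$\wcol_r(\calC,n)=\Oh(1)$ for each $r$~\cite{Zhu09}, and is nowhere dense
exactly when $\wcol_r(\calC,n)=n^{o(1)}$ for each $r$~\cite{NOdM11}.

This paper shows that poset dimension carries the same information. The
\emph{dimension} $\dim(P)$ of a poset $P$ is the least positive number of linear
extensions whose intersection is $P$. The \emph{height} of $P$ is the number of
elements in a longest chain. An element $y$ \emph{covers} $x$ if $x<y$ and
nothing lies strictly between them, and these pairs are the edges of the
\emph{cover graph} of $P$. Let $\dim_h(\calC,n)$ be the largest dimension of a
poset with at most $n$ elements, height at most $h$, and cover graph in $\calC$.

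Joret, Micek, Ossona de Mendez, and Wiechert~\cite{JMOW} proved that a monotone
class $\calC$ is nowhere dense if and only if $\dim_h(\calC,n)=n^{o(1)}$ for
each $h$. Thus the two families of functions are subpolynomial for the same
classes. We prove that each family is always bounded by polynomials in the other.

\begin{theorem}\label{thm:main}
Let $\calC$ be a monotone class of graphs.
\begin{enumerate}
\item\label{main:lower} For every $r\geq1$ there is a constant $a$, depending
only on $r$, such that for all $n\geq1$,
\[
 \wcol_r(\calC,n)\leq a\cdot\dim_{2r}(\calC,n)^{3r}.
\]
\item\label{main:upper} For every $k\geq2$ there is a constant $b$, depending
only on $k$ and $\calC$, such that for all $n\geq1$,
\[
 \dim_{2k}(\calC,n)\leq\bigl(3\wcol_{6k-4}(\calC,n)\bigr)^{b}.
\]
\end{enumerate}
\end{theorem}

The main novelty is~\ref{main:lower}. An inequality of type~\ref{main:upper},
with a larger radius, can be deduced from~\cite{JMOW}; our contribution there is
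the exponent, which is discussed below.

For growth $n^{o(1)}$, Theorem~\ref{thm:main} gives the characterization
of~\cite{JMOW}. It applies equally to any other range of growth that is closed
under taking powers, such as $(\log\log n)^{\Oh(1)}$. For bounded growth it
gives the following.

\begin{corollary}\label{cor:BE}
A monotone class $\calC$ has bounded expansion if and only if
$\dim_h(\calC,n)=\Oh(1)$ for each $h\geq1$.
\end{corollary}

The forward implication has a long history. Streib and Trotter~\cite{ST14}
bounded dimension in terms of height for planar cover graphs. This was extended
to bounded treewidth~\cite{JMMTWW}, to excluded topological
minors~\cite{Walczak17,MW17}, and then to bounded expansion by Joret, Micek, and
Wiechert~\cite{JMW18}, who conjectured the converse. The conjecture is restated
in~\cite[Section~4]{JMOW}, along with a second one: If a monotone class of
bipartite graphs, viewed as posets of height at most $2$, has bounded dimension,
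then it has bounded average degree. Corollary~\ref{cor:BE} settles the first
conjecture, and Theorem~\ref{thm:degree} below settles the second with a linear
bound.

We need some standard terminology. For an element $x$ of a poset $P$, let
$\Up[x]:=\{z:z\geq x\}$ and $\D[x]:=\{z:z\leq x\}$. For a set $S$, let $\Up[S]$
and $\D[S]$ be the corresponding unions. Let $\Inc(P)$ be the set of ordered
pairs of incomparable elements. A linear extension \emph{reverses} such a pair
$(x,y)$ if it puts $y$ below $x$. A set $I\subseteq\Inc(P)$ is \emph{reversible}
if a single linear extension reverses all its pairs, and $\dim(I)$ is the least
positive number of reversible sets covering $I$. Then $\dim(P)=\dim(\Inc(P))$.
Moreover, $I$ is reversible if and only if it contains no \emph{alternating
cycle}, that is, no pairs $(x_1,y_1),\dots,(x_j,y_j)$ with $x_i\leq y_{i+1}$ for
all $i$ modulo $j$; see~\cite{Trotter92}.

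If $H$ is a bipartite graph with a fixed bipartition $(X,Y)$, we regard its
edges as pairs $(x,y)\in X\times Y$, and we let $P_H$ be the poset on $X\cup Y$
in which $x<y$ exactly when $(x,y)$ is an edge. Note that every
$R\subseteq E(H)$ is a set of incomparable pairs of $P_{H-R}$.

\begin{theorem}\label{thm:degree}
Let $H$ be a bipartite graph of average degree $d>0$. There is a non-empty set
$R\subseteq E(H)$ such that every subset of $R$ that is reversible in $P_{H-R}$
has size at most $16|R|/d$. In particular,
\[
 \dim(P_{H-R})\geq d/16.
\]
\end{theorem}

Since dimension never exceeds the number of elements, $H=K_{d,d}$ shows that
this is tight up to the constant. Random subgraphs of $K_{d,d}$ were analyzed by
Erd\H{o}s, Kierstead, and Trotter~\cite{EKT91}. For a general $n$-vertex graph
$H$, the closest result we know is a lemma of Hodor, Micek, and
Trotter~\cite[Section~4.1]{HMT26}. By comparing the number of subgraphs with the
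number of tuples of linear orders, they find a subgraph of dimension at least
$|E(H)|/\log_2(n!)$, which is about $d/(2\log_2 n)$. To remove the dependence on
$n$, we record only how a linear order orients the edges of $H$. We then use the
classical fact that an acyclic orientation is determined by its out-degrees
(see~\cite{KS96} and its references for bounds on the number of acyclic
orientations).

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $n:=|V(H)|$. For a linear order $L$ on $V(H)$, let $\Rev(L)$ be the set of
edges $(x,y)$ with $y<x$ in $L$. Let $\calF$ be the family of all sets
$\Rev(L)$. Note that $\emptyset\in\calF$.

First we show that a set $F=\Rev(L)$ is determined by its degree sequence
$(\deg_F(v))_{v\in V(H)}$. Give each edge $(x,y)$ the non-zero weight
$p(x)-p(y)$, where $p(v)$ is the position of $v$ in $L$. The set $F$ consists of
all edges of positive weight, so it is the unique edge set of maximum total
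weight. On the other hand, the total weight of an edge set depends only on its
degree sequence. Hence no other edge set has the degree sequence of $F$. It
follows that
\[
 \sum_{F\in\calF}4^{-|F|}
 =\sum_{F\in\calF}\ \prod_{v\in V(H)}2^{-\deg_F(v)}
 \leq\Bigl(\sum_{i\geq0}2^{-i}\Bigr)^{n}=2^n.
\]

Now put each edge in $R$ independently with probability $1/8$, and let $M$ be
the largest size of a member of $\calF$ contained in $R$. By Jensen's
inequality,
\[
 2^{\E[M]}\leq\E\bigl[2^M\bigr]\leq\sum_{F\in\calF}2^{|F|}\,8^{-|F|}\leq2^n.
\]
Thus $\E[M]\leq n$, while $\E[|R|]=dn/16$. The random variable $|R|-dM/16$
therefore has non-negative expectation. It vanishes when $R=\emptyset$, so it is
non-negative for some non-empty $R$. Fix such a set $R$.

Every linear extension $L$ of $P_{H-R}$ satisfies $\Rev(L)\subseteq R$. Hence
$L$ reverses at most $M\leq16|R|/d$ pairs of $R$, as required.
\end{proof}

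We pass to larger heights by subdividing, as is done in~\cite{JMOW} for standard
examples.

\begin{obs}\label{obs:subdivide}
Every $\leq\!r$-subdivision of a bipartite graph $H$ is the cover graph of a
poset of height at most $r+2$ that has $P_H$ as an induced subposet.
\end{obs}
\begin{proof}
Direct the path replacing each edge $(x,y)$ from $x$ to $y$, and order the
vertices by reachability. Every directed path with at least one edge lies within
one subdivided edge, and $H$ has no parallel edges. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:lower}]
We use the following known inequality: For every $r\geq1$ there is a constant
$a_r$ such that every graph $G$ satisfies
\begin{equation}\label{eq:wcol-ad}
 \wcol_r(G)\leq a_r\bigl(1+\ad_{2r-2}(G)\bigr)^{3r}.
\end{equation}
It combines the cubic bound on $r$-admissibility of Grohe, Kreutzer, Rabinovich,
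Siebertz, and Stavropoulos~\cite[Theorem~3.1]{GKRSS} with Dvo\v{r}\'ak's bound
on $\wcol_r$ in terms of $r$-admissibility~\cite{Dvorak13}; see
also~\cite[Section~2]{GKRSS}.

Let $G\in\calC$ have at most $n$ vertices, and let $d:=\ad_{2r-2}(G)$. We claim
that $d\leq32\dim_{2r}(\calC,n)$. We may assume that $d>0$. Every graph has a
spanning bipartite subgraph with at least half of its edges, so $G$ contains an
$\leq\!(2r-2)$-subdivision of a bipartite graph $H$ of average degree at least
$d/2$. Theorem~\ref{thm:degree} gives a set $R$ with $\dim(P_{H-R})\geq d/32$.
As $\calC$ is monotone, it contains an $\leq\!(2r-2)$-subdivision of $H-R$ with
at most $n$ vertices, and the claim follows from
Observation~\ref{obs:subdivide}. By~\eqref{eq:wcol-ad}, we can take
$a:=33^{3r}a_r$.
\end{proof}

We turn to upper bounds. Theorem~5 of~\cite{JMOW} concerns posets of height at
most $h$ whose cover graph $G$ contains no $\leq\!(2h-3)$-subdivision of $K_t$.
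It bounds their dimension by $(3\wcol_{4h-4}(G))^{f(h,t)}$, and its proof gives
\[
 f(h,t)=\binom{m+h}{h}\quad\text{with}\quad m=\binom t2^{h^t}.
\]
We replace this doubly exponential function of $t$ with a polynomial.

\begin{theorem}\label{thm:upper}
Let $k\geq2$ and $t\geq3$. Let $P$ be a poset of height at most $2k$ whose cover
graph $G$ contains no $\leq\!(2k-3)$-subdivision of $K_t$, and let
$c:=\wcol_{6k-4}(G)$. Then
\[
 \dim(P)\leq(3c)^{4\binom{t+k-1}{k-1}}.
\]
\end{theorem}

For $h\geq3$ and $k=\lceil h/2\rceil$, the hypothesis is weaker than the one
in~\cite{JMOW}, and the radius $6k-4$ is at most $4h-4$. For fixed $k$ the
exponent is $\Oh(t^{k-1})$, and Theorem~\ref{thm:tight} will show that this
order of growth is optimal. For fixed $t$ the exponent is polynomial in the
height, which gives a singly exponential bound for cover graphs excluding a
topological minor (Corollary~\ref{cor:top}).

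To handle all monotone classes we need one more simple fact.

\begin{obs}\label{obs:clique}
If $G$ contains an $\leq\!(r-1)$-subdivision of $K_t$, then $\wcol_r(G)\geq t$.
\end{obs}
\begin{proof}
Given a vertex order, let $v$ be the rightmost branch vertex. Take the leftmost
vertex of each of the $t-1$ subdivided edges at $v$. Together with $v$, these
are $t$ distinct vertices that are weakly $r$-reachable from $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:upper}]
If for some $t\geq3$ no graph in $\calC$ contains an $\leq\!(2k-3)$-subdivision
of $K_t$, apply Theorem~\ref{thm:upper}. Otherwise, let
$w:=\wcol_{6k-4}(\calC,n)$. Some $\leq\!(2k-3)$-subdivision of $K_{w+1}$ belongs
to $\calC$, and by Observation~\ref{obs:clique} it has more than $n$ vertices.
Hence
\[
 \dim_{2k}(\calC,n)\leq n<w+1+(2k-3)\binom{w+1}{2}\leq2kw^2\leq(3w)^k.\qedhere
\]
\end{proof}

Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. In
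Section~\ref{sec:applications} we derive further consequences and show that the
exponent has the right order. Section~\ref{sec:open} lists some questions.

\section{Excluding Short Clique Subdivisions}\label{sec:upper}

Two ideas in this section come from~\cite{JMOW}. One is to use a weak coloring
order to find an element shared by a set of pairs of large dimension (Lemma~7
there). The other is to collect such elements in an antichain whose vector of
heights increases lexicographically (Claim~10 there). We make two changes.
First, we cut the poset in the middle and keep an antichain in each half, which
halves the number of levels that matter. Second, an antichain itself provides
the branch vertices of the subdivision, so it needs only $t$ elements.

Let $P$, $G$, $k$, $t$, and $c$ be as in Theorem~\ref{thm:upper}. By
Observation~\ref{obs:clique}, we may replace $t$ with $\min\{t,3c\}$. Then
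$\lambda:=(3c)^2$ satisfies
\[
 \lambda\geq t^2\quad\text{and}\quad\lambda\geq4c+4.
\]

We start with the usual reduction to pairs of a minimal and a maximal element.
The \emph{level} of $z\in P$ is the largest size of a chain with top element
$z$. If $z$ has level greater than $1$, add a new minimal element $z^-$, covered
only by $z$, and give it level $1$; otherwise put $z^-:=z$. If $z$ has level
less than $2k$, add a new maximal element $z^+$, covering only $z$, and give it
level $2k$; otherwise put $z^+:=z$. Call the resulting poset $P'$. Levels lie in
$\{1,\dots,2k\}$ and strictly increase along chains of $P'$.

The cover graph $G'$ of $P'$ arises from $G$ by adding vertices of degree one.
As $t\geq3$, it contains no $\leq\!(2k-3)$-subdivision of $K_t$. Placing the new
vertices on the right shows that $\wcol_{6k-4}(G')\leq c+1$. Let $I_0$ be the
set of pairs $(x,y)\in\Inc(P')$ with $x$ of level $1$ and $y$ of level $2k$. If
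$(x,y)\in\Inc(P)$, then $(x^-,y^+)\in I_0$, and a linear extension of $P'$
reversing the latter pair also reverses the former. Hence
$\dim(P)\leq\dim(I_0)$.

From now on we work in $P'$ and $G'$. An element is \emph{low} if its level is
at most $k$, and \emph{high} otherwise. A \emph{frame} is a pair $(A,B)$, where
$A$ is an antichain of low elements and $B$ is an antichain of high elements,
both possibly empty. Let
\[
 I(A,B):=\{(x,y)\in I_0: A\subseteq\Up[x]\text{ and }B\subseteq\D[y]\}.
\]
Since $x\not\leq y$ for these pairs, we have
\begin{equation}\label{eq:avoid}
 \Up[x]\cap\D[B]=\emptyset\quad\text{and}\quad\D[y]\cap\Up[A]=\emptyset
 \qquad\text{for all }(x,y)\in I(A,B).
\end{equation}
If $A$ has an element of level $1$, then all pairs in $I(A,B)$ have the same
first coordinate, so they contain no alternating cycle. The same reasoning
applies to $B$ and level $2k$. Thus
\begin{equation}\label{eq:extreme}
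 \text{if $\dim(I(A,B))>1$, then $A\cup B$ has no element of level $1$ or $2k$.}
\end{equation}

Fix a frame $(A,B)$ and write $I:=I(A,B)$. An element $q$ is \emph{free} if
$q\notin\Up[A]\cup\D[B]$. \emph{Inserting} a free element $q$ produces the frame
\[
 \bigl((A-\Up[q])\cup\{q\},\,B\bigr)\ \text{ if $q$ is low,}\qquad
 \bigl(A,\,(B-\D[q])\cup\{q\}\bigr)\ \text{ if $q$ is high.}
\]
The set of pairs of the new frame is
\[
 I^q:=\begin{cases}
 \{(x,y)\in I:x\leq q\}&\text{if $q$ is low,}\\
 \{(x,y)\in I:q\leq y\}&\text{if $q$ is high.}
 \end{cases}
\]
These definitions are symmetric under turning the poset upside down, which
replaces level $i$ with $2k+1-i$ and exchanges $A$ with $B$ and $x$ with $y$.

\begin{lemma}\label{lem:insert}
Let $(A,B)$ be a frame such that $I:=I(A,B)$ has $\dim(I)>1$. Then some free
element $q$ satisfies $\dim(I^q)\geq\dim(I)/\lambda$.
\end{lemma}
\begin{proof}
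Let $\rho:=3k-2$, and let $\pi$ be an order witnessing
$\wcol_{2\rho}(G')\leq c+1$. Coloring greedily from left to right with $c+1$
colors, we ensure that no vertex $v$ shares its color with another vertex of
$\WR^\pi_{2\rho}[v]$.

For $e=(x,y)\in I$, let $T(e)$ be the set of free elements $q$ with $e\in I^q$.
That is, $T(e)$ consists of the free low elements of $\Up[x]$ and the free high
elements of $\D[y]$. By~\eqref{eq:avoid} and~\eqref{eq:extreme}, it contains $x$
and $y$. Let $q(e)$ be the leftmost element of $T(e)$. For $e=(x,y)$ and
$e'=(x',y')$ in $I$, write $e\to e'$ if $x\leq y'$.

\begin{claim}\label{claim:walk}
If $e\to e'$ and $q(e')$ is high, then $G'$ has a walk of length at most $\rho$
from $x$ to $q(e')$ with all vertices in $T(e)\cup T(e')$.
\end{claim}
\begin{proof}
Follow cover relations up from $x$ to $y'$, using at most $2k-1$ edges. The
elements visited lie in $\Up[x]\cap\D[y']$, so they are free
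by~\eqref{eq:avoid}. The low ones belong to $T(e)$ and the high ones to $T(e')$.
Then follow cover relations down from $y'$ to $q(e')$, using at most $k-1$
edges. The elements visited now are high and lie in $\D[y']$. They avoid
$\Up[A]$ by~\eqref{eq:avoid}, and they avoid $\D[B]$ because $q(e')$ does. Hence
they belong to $T(e')$.
\end{proof}

Let $\mu$ be the maximum of $\dim(I^q)$ over all free $q$. Fix a color $\tau$,
and let $J$ be the set of pairs $e\in I$ for which $q(e)$ is high and has color
$\tau$. Let $J_1$ consist of those $e=(x,y)\in J$ for which $\WR^\pi_\rho[x]$
contains a vertex $w$ of color $\tau$ with $w<_\pi q(e)$. Let $J_2:=J-J_1$.

Consider $e\to e'$ with $e,e'\in J_1$, and let $w$ witness that $e\in J_1$.
Suppose that $q(e)\leq_\pi q(e')$. Then the walk from Claim~\ref{claim:walk}
lies entirely to the right of $w$. Following it from $q(e')$ to $x$ and then
continuing to $w$ shows that $w\in\WR^\pi_{2\rho}[q(e')]$. This is impossible,
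since $w$ and $q(e')$ are distinct and have the same color. Therefore
$q(e')<_\pi q(e)$. It follows that $J_1$ contains no alternating cycle, so
$\dim(J_1)=1$.

Next consider $e\to e'$ with $e,e'\in J_2$. If $q(e')<_\pi q(e)$, then $q(e')$
is the leftmost vertex of the walk from Claim~\ref{claim:walk}. Thus
$q(e')\in\WR^\pi_\rho[x]$, contrary to $e\notin J_1$. Therefore
$q(e)\leq_\pi q(e')$. It follows that every alternating cycle in $J_2$ lies
within one of the sets $\{e\in J_2:q(e)=q\}$. Each of these is contained in the
corresponding $I^q$, so it splits into $\mu$ reversible parts, some possibly
empty. For each $i$, the union of the $i$-th parts contains no alternating
cycle. Hence $\dim(J_2)\leq\mu$.

We have shown that $\dim(J)\leq\mu+1$. By symmetry, the same bound holds for the
pairs $e$ with $q(e)$ low and of color $\tau$. Summing over the colors gives
\[
 \dim(I)\leq2(c+1)(\mu+1)\leq(4c+4)\mu\leq\lambda\mu.\qedhere
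\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N:=\binom{t+k-1}{k-1}$. Suppose for a contradiction that
$\dim(I_0)>\lambda^{2N}=(3c)^{4N}$.

There are $N$ vectors of $k-1$ non-negative integers with sum at most $t$. Index
them by $0,\dots,N-1$ in increasing lexicographic order. Call a frame $(A,B)$
\emph{small} if $|A|,|B|\leq t$ and $A\cup B$ has no element of level $1$ or
$2k$. For such a frame, let $n_i$ be the number of elements of level $i$ in
$A\cup B$, and let $\val(A,B)$ be the sum of the indices of
\[
 (n_2,n_3,\dots,n_k)\quad\text{and}\quad(n_{2k-1},n_{2k-2},\dots,n_{k+1}).
\]
Inserting a high element removes only elements of $B$ of smaller level, and
inserting a low element removes only elements of $A$ of larger level. Hence an
insertion that turns a small frame into a small frame strictly increases the
value.

Among the small frames satisfying
\begin{equation}\label{eq:choice}
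 \dim(I(A,B))>\lambda^{2N-\val(A,B)},
\end{equation}
choose one of maximum value. This is possible because $(\emptyset,\emptyset)$
qualifies. Put $I:=I(A,B)$. As the value is at most $2N-2$, we have
$\dim(I)>\lambda^2$.

\begin{claim}\label{claim:stable}
If $q$ is free and both antichains have size at most $t$ after inserting $q$,
then $\dim(I^q)<\dim(I)/\lambda$.
\end{claim}
\begin{proof}
Otherwise $\dim(I^q)\geq\dim(I)/\lambda>1$, so the new frame is small
by~\eqref{eq:extreme}. Its value is larger by at least one, so it also
satisfies~\eqref{eq:choice}. This contradicts the choice of $(A,B)$.
\end{proof}

Lemma~\ref{lem:insert} and Claim~\ref{claim:stable} together imply that $|A|=t$
or $|B|=t$. By symmetry, assume that $|B|=t$. We join the elements of $B$ in
pairs by paths, one pair at a time. Along the way we maintain a set $Z$ of free
high elements, initially empty and growing by at most two per path, such that
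\begin{enumerate}
\item\label{inv:light} $\dim(I^z)<\dim(I)/\lambda$ for every $z\in Z$, and
\item\label{inv:used} the internal vertices of all paths built so far lie in
$\Up[Z]$.
\end{enumerate}

Let $\{b,b'\}\subseteq B$ be the next pair. Since $|Z|\leq t(t-1)<\lambda$,
property~\ref{inv:light} gives $\sum_{z\in Z}\dim(I^z)<\dim(I)$. Thus some
$(x,y)\in I$ belongs to none of the sets $I^z$ with $z\in Z$. This means that
$\D[y]\cap\Up[Z]=\emptyset$.

Both $b$ and $b'$ are strictly below $y$. Follow cover relations from $b$ up to
$y$, and from $b'$ up to $y$. Each of these two paths has between $1$ and $k-1$
edges, so their union contains a path $Q$ from $b$ to $b'$ of length at most
$2k-2$. Every internal vertex of $Q$ is strictly above $b$ or $b'$, and hence is
not in the antichain $B$. It also lies in $\D[y]$, so by~\ref{inv:used} it is
not an internal vertex of an earlier path.

Add to $Z$ the second vertex of each of the two upward paths. This
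maintains~\ref{inv:used}. Let $z$ be either of these vertices. It is strictly
above an element of the antichain $B$, so it is high and $z\notin\D[B]$. Also,
$z\notin\Up[A]$ by~\eqref{eq:avoid}. Thus $z$ is free, and inserting it does not
increase the size of $B$. Claim~\ref{claim:stable} shows that~\ref{inv:light} is
maintained as well.

The $\binom t2$ paths form an $\leq\!(2k-3)$-subdivision of $K_t$ in $G'$, which
is the desired contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with cover graphs that exclude $K_t$ as a topological minor, where $t$
is fixed. The best earlier bound we are aware of for height $h$ is
$2^{2^{\Oh(h\log h)}}$, from~\cite[Section~3]{JMOW}. Such graphs satisfy
$\wcol_r(G)\leq2^{\Oh(r\log r)}$ by~\cite[Section~3]{GKRSS}. Since
$\binom{t+k-1}{k-1}=\Oh(k^t)$, Theorem~\ref{thm:upper} removes one exponential.

\begin{corollary}\label{cor:top}
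Fix $t\geq3$. If $P$ has height at most $h$ and its cover graph contains no
subdivision of $K_t$, then
\[
 \dim(P)\leq2^{\Oh(h^{t+1}\log h)}.
\]
\end{corollary}

The power of $h$ has to be linear in $t$. Indeed, for $t\geq5$ there are posets
of height at most $h$ and dimension $2^{\Omega(h^{\lfloor(t-3)/2\rfloor})}$
whose cover graphs have treewidth at most $t-2$~\cite[Section~3]{JMOW}.

Next we show that the exponent in Theorem~\ref{thm:upper} has the right order as
a function of $t$.

\begin{theorem}\label{thm:tight}
For all $k,r\geq1$ and $s\geq0$, there are posets $P$ of height at most $2k$ and
arbitrarily large dimension whose cover graphs $G$ contain no
$\leq\!r$-subdivision of $K_{2s+3}$ and satisfy
\[
 \dim(P)\geq\bigl(3\wcol_r(G)\bigr)^{\frac1{r+1}\binom{s+k-1}{k-1}}.
\]
\end{theorem}

Taking $r=8k$ and $s=\lfloor(t-3)/2\rfloor$, we see that for each fixed $k\geq2$
the best possible exponent is $\Theta(t^{k-1})$. This holds both in
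Theorem~\ref{thm:upper} and in the case $h=2k$ of~\cite[Theorem~5]{JMOW}.

The proof uses the recursion behind the treewidth construction of~\cite{JMOW}.
We start it from the posets of Theorem~\ref{thm:degree} instead of standard
examples.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\Delta>16$, and let $H$ be a $\Delta$-regular bipartite graph of girth
greater than $3(r+1)$. (Take the bipartite double cover of a regular graph of
large girth~\cite{ES63}.) Put $\kappa:=\Delta/16$ and
$g(k,s):=\binom{s+k-1}{k-1}$. By induction on $k+s$, we construct a poset
$P_{k,s}$, a non-empty set $R_{k,s}\subseteq\Inc(P_{k,s})$, and a graph
$G_{k,s}$ on the elements of $P_{k,s}$ such that
\begin{enumerate}
\item\label{c:level} the elements have levels in $\{1,\dots,2k\}$ that strictly
increase along chains, and each $(x,y)\in R_{k,s}$ has $x$ at level $1$ and $y$
at level $2k$;
\item\label{c:graph} $G_{k,s}$ contains the cover graph of $P_{k,s}$ and the
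edge $xy$ for each $(x,y)\in R_{k,s}$;
\item\label{c:ratio} every reversible subset of $R_{k,s}$ has size at most
$\kappa^{-g(k,s)}|R_{k,s}|$;
\item\label{c:clique} $G_{k,s}$ contains no $\leq\!r$-subdivision of $K_{2s+3}$;
\item\label{c:wcol} $\wcol_r(G_{k,s})\leq3^{k+s}\Delta^r$.
\end{enumerate}

If $k=1$ or $s=0$, then $g(k,s)=1$. Let $R$ be given by Theorem~\ref{thm:degree}
and take $(P_{H-R},R,H)$, with the two sides of $H$ at levels $1$ and $2k$.
Property~\ref{c:clique} follows from the girth, and~\ref{c:wcol} holds because a
ball of radius $r$ in $H$ has at most $2\Delta^r$ vertices.

Now let $k\geq2$ and $s\geq1$. Take $(P_{k-1,s},R_{k-1,s},G_{k-1,s})$, increase
all its levels by one, and call it the \emph{core}. For each
$e=(a,b)\in R_{k-1,s}$, add a disjoint copy $(P^e,R^e,G^e)$ of
$(P_{k,s-1},R_{k,s-1},G_{k,s-1})$. Add the relations $x<a$ and $b<y$ for all
$(x,y)\in R^e$, and make $a$ and $b$ adjacent to all vertices of $G^e$. Let
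$P_{k,s}$ be the transitive closure, let $G_{k,s}$ be the resulting graph, and
let $R_{k,s}:=\bigcup_eR^e$.

The added relations increase levels. They leave a copy only from level $1$ and
enter a copy only at level $2k$. Hence the core is an induced subposet. So is
each $P^e$, since leaving $P^e$ and returning to it would require $a\leq b$.
Thus $R_{k,s}\subseteq\Inc(P_{k,s})$, and~\ref{c:level} and~\ref{c:graph} hold.

For~\ref{c:ratio}, let $L$ be a linear extension of $P_{k,s}$. If $L$ reverses
some $(x,y)\in R^e$, where $e=(a,b)$, then $b<y<x<a$ in $L$, so $L$ reverses
$e$. This happens for at most a $\kappa^{-g(k-1,s)}$ fraction of the pairs $e$.
For each of them, $L$ reverses at most a $\kappa^{-g(k,s-1)}$ fraction of $R^e$.
The sets $R^e$ have equal size and $g(k-1,s)+g(k,s-1)=g(k,s)$,
so~\ref{c:ratio} follows.

For~\ref{c:clique}, suppose that $G_{k,s}$ contains an $\leq\!r$-subdivision $K$
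of $K_{2s+3}$. Assume first that some branch vertex lies in a copy $G^e$, where
$e=(a,b)$. The set $\{a,b\}$ separates $G^e$ from the rest of the graph and
$2s+3\geq5$, so all branch vertices lie in $V(G^e)\cup\{a,b\}$. By discarding at
most two branch vertices and their subdivided edges, we obtain an
$\leq\!r$-subdivision of $K_{2s+1}$ that avoids $a$ and $b$. It lies in $G^e$, a
contradiction. Hence all branch vertices lie in the core. Then $K$ can use a
copy $G^e$ only for a segment from $a$ to $b$ of one subdivided edge, and in
that case $ab\notin E(K)$. Replacing each such segment with the edge $ab$ gives
an $\leq\!r$-subdivision of $K_{2s+3}$ in the core, again a contradiction.

For~\ref{c:wcol}, order the core first and the copies after it, each with an
optimal order. A walk between two core vertices can be shortened to a walk in
the core on a subset of its vertices, using the edges $ab$. Hence a core vertex
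weakly $r$-reaches the same vertices as it does within the core. Let $u$ be
weakly $r$-reachable from $v\in V(G^e)$. If a witnessing walk avoids $a$ and
$b$, then it stays in $G^e$. Otherwise, $u$ is a core vertex that is weakly
$r$-reachable from $a$ or $b$. Therefore
\[
 \wcol_r(G_{k,s})\leq\wcol_r(G_{k,s-1})+2\wcol_r(G_{k-1,s})\leq3^{k+s}\Delta^r.
\]

This completes the construction. By~\ref{c:ratio}, we have
$\dim(P_{k,s})\geq\kappa^{g(k,s)}$. For all sufficiently large $\Delta$, the
cover graph $G$ of $P_{k,s}$ satisfies
$3\wcol_r(G)\leq3^{k+s+1}\Delta^r\leq\kappa^{r+1}$, and the theorem follows.
\end{proof}

We finish with two extensions of Corollary~\ref{cor:BE}. The first concerns
\emph{hereditary} classes, which are only required to be closed under induced
subgraphs.

\begin{corollary}\label{cor:hereditary}
Let $\calC$ be a hereditary class whose members do not contain $K_{s,s}$, for
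some fixed $s$. Then $\calC$ has bounded expansion if and only if
$\dim_h(\calC,n)=\Oh(1)$ for each $h\geq1$.
\end{corollary}
\begin{proof}
For the forward implication, apply Corollary~\ref{cor:BE} to the class of all
subgraphs of members of $\calC$. Conversely, suppose that $\calC$ does not have
bounded expansion. The \emph{$r$-subdivision} of a graph is obtained by
subdividing each edge exactly $r$ times. By a theorem of
Dvo\v{r}\'ak~\cite[Theorem~4]{Dvorak18}, there is $r\geq0$ such that graphs of
arbitrarily large average degree have their $r$-subdivisions as induced
subgraphs of members of $\calC$. We may assume that $r\geq1$, because K\"uhn and
Osthus~\cite{KO04} proved that, for all $s$ and $d$, a graph of sufficiently
large average degree contains $K_{s,s}$ or an induced $1$-subdivision of a graph
of average degree at least $d$.

Since $r\geq1$, if the $r$-subdivision of a graph belongs to $\calC$, then so
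does the $r$-subdivision of each of its subgraphs. Passing to bipartite
subgraphs and applying Theorem~\ref{thm:degree} and
Observation~\ref{obs:subdivide}, we find that $\dim_{r+2}(\calC,n)$ is
unbounded.
\end{proof}

The second extension concerns the \emph{Boolean dimension} of a poset $P$. This
is the least positive number of linear orders on its elements such that, for
distinct $x$ and $y$, whether $x<y$ in $P$ depends only on the set of orders in
which $x$ precedes $y$. It is at most $\dim(P)$, and it does not increase when
passing to induced subposets.

\begin{corollary}
A monotone class $\calC$ has bounded expansion if and only if, for each
$h\geq1$, Boolean dimension is bounded on the posets of height at most $h$ with
cover graphs in $\calC$.
\end{corollary}
\begin{proof}
Only the backward implication needs a proof. Fix $r$, and let $p$ bound the
Boolean dimension for height $r+2$. Let $H$ be a bipartite graph with $n$
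vertices and average degree $d$ that has an $\leq\!r$-subdivision in $\calC$.
It suffices to bound $d$ in terms of $p$.

By Observation~\ref{obs:subdivide}, every poset $P_{H-R}$ has Boolean dimension
at most $p$. Thus every $R\subseteq E(H)$ is determined by a Boolean function of
$p$ variables and $p$ members of the family $\calF$ from the proof of
Theorem~\ref{thm:degree}. Counting degree sequences gives
$|\calF|\leq\prod_v(\deg_H(v)+1)\leq(d+1)^n$. Hence
$2^{dn/2}\leq2^{2^p}(d+1)^{pn}$, so $d/2\leq2^p+p\log_2(d+1)$, which bounds $d$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems~\ref{thm:upper} and~\ref{thm:tight} determine the order of the exponent
for even heights. For height $2k+1$, they leave it between $t^{k-1}$ and $t^k$.

\begin{problem}
For fixed odd $h$, how fast does the best possible exponent $f(h,t)$
in~\cite[Theorem~5]{JMOW} grow with $t$?
\end{problem}

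When $t$ is fixed and the height grows, Corollary~\ref{cor:top} and the lower
bound following it differ by a factor of about two in the power of $h$.

\begin{problem}
For $t\geq5$, find the least $\alpha$ such that posets of height $h$ whose cover
graphs contain no subdivision of $K_t$ have dimension at most
$2^{h^{\alpha+o(1)}}$.
\end{problem}

\end{document}
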